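\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Roman{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title[Euler matrices of three-dimensional minifolds]
{An elementary classification of the Euler matrices of three-dimensional minifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

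\begin{abstract}
Loginov and Orlov showed that positive $4\times4$ Euler matrices, and with
them the Euler matrices of geometric helices on three-dimensional
non-commutative minifolds, fall into five mutation classes, of Euler degrees
$22,40,54,64,72$. We give a short proof by descent. It uses linear algebra
and divisibility of integers in place of character varieties, Fuchsian
groups, mapping class groups, and the enumeration of subgroups of the
modular group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The ground field is algebraically closed of characteristic zero. A full
exceptional collection on a smooth projective threefold has at least four
terms. The threefolds attaining this bound are called \emph{minifolds}. They
are $\mathbb P^3$, the quadric $Q^3$, the quintic del Pezzo threefold $V_5$,
and the prime Fano threefolds $X_{22}$ of degree $22$, see
\cite[Theorem~1.1(2)]{GKMS}.

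Loginov and Orlov \cite{LO1} extended this notion. A \emph{three-dimensional
non-commutative minifold} is given by a smooth proper DG algebra whose
perfect derived category $\mathcal D$ has two properties. First,
$\mathcal D$ has a full exceptional collection $(E_1,E_2,E_3,E_4)$ whose
helix is geometric. Second, if $S$ is the Serre functor, then $T=S^{-1}[3]$
is \emph{maximally unipotent} on $K_0(\mathcal D)\otimes\QQ$, that is, it
acts by a single Jordan block with eigenvalue $1$. The numbers
$\chi(E_i,E_j)$ form an integer matrix
\[
 A=A(a,b,c,d,e,f)=
 \begin{pmatrix}1&a&e&d\\0&1&b&f\\0&0&1&c\\0&0&0&1\end{pmatrix},
\]
and any integer matrix of this shape is called an \emph{Euler matrix}.

Put $B=A+A^t$ and $C=-A^{-1}A^t$. Following \cite{LO1}, call $A$
\emph{positive} if $a,b,c,d,e,f\ge3$, all $3\times3$ minors of $B$ are
positive, and $C$ is maximally unipotent. The kernel of $B$ is then spanned
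by a primitive vector $p\in\ZZ^4$, and the \emph{Euler degree} $D(A)$ is
defined by the equality $\adj(B)=D(A)pp^t$ for the adjugate matrix. We prove
the two main theorems of \cite{LO1}.

\begin{introtheorem}\label{thm:I}
On a three-dimensional non-commutative minifold, any four consecutive terms
of a full geometric helix of period four have a positive Euler matrix.
\end{introtheorem}

\begin{introtheorem}\label{thm:II}
Mutations preserve positivity and the Euler degree. Positive Euler matrices
form exactly five orbits under the braid group $B_4$, one for each row of the
following table. Each orbit is realized by the minifolds named in its row.
\[
\begin{array}{c|c|c}
D(A)&(a,b,c,d,e,f)&\textnormal{minifolds}\\ \hline
22&(4,4,7,7,3,20)&X_{22}\\
40&(5,5,5,5,3,18)&V_5\\
54&(4,5,5,4,4,11)&Q^3\\
64&(4,4,4,4,6,6)&\mathbb P^3\\
72&(3,6,3,6,7,7)&\mathsf M_{72}
\end{array}
\]
\end{introtheorem}

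The proof in \cite{LO1} uses the correspondence of Fan and Whang \cite{FW}
to turn $A$ into a character of the twice-punctured torus. This character is
shown to come from a hyperbolic structure whose group has index twelve in
$\operatorname{PSL}_2(\ZZ)$. The theorems of Birman--Hilden and
Dehn--Nielsen--Baer then reduce the count of orbits to the enumeration of
such subgroups by Sebbar and Besrour. We need none of these results.

Our method is the descent of Markov \cite{Ma}, which Rudakov \cite{Ru}
applied to the ranks of exceptional bundles on $\mathbb P^2$. The closest
earlier work is that of Nogin \cite{No1,No2}. He found Markov-type equations
for helices of period four and proved that, for each commutative minifold
$X$ of dimension three, mutations and sign changes act transitively on the
semiorthonormal bases of $K_0(X)$. In that setting the lattice is fixed, and
ranks, first Chern classes and the index are supplied by $X$. Here they have
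to be recovered from the matrix. The analogous problem for surfaces was
solved by de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}.

The argument runs as follows. Write $p=(-x,y,-z,w)^t$ with $x,y,z,w>0$, and
choose a matrix in the orbit for which $x+y+z+w$ is least. We construct an
increasing sequence of rational numbers, the \emph{slopes}, whose
denominators are $x,y,z,w$ repeated periodically (Lemma~\ref{lem:lattice}).
The main step is Lemma~\ref{lem:key}: apart from the case of degree $72$,
every integer is a slope, and so is every half-integer unless a certain
invariant $s$ is at most $3$. A period contains only four slopes, so very
few possibilities remain, and they give the other four rows.

Section~\ref{sec:positivity} is preparatory. Its ideas come from
\cite{LO1}, and we prove everything that we use from it. The new argument is
Section~\ref{sec:classification}. The count of orbits is self-contained. For
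the statements about categories we quote standard facts on helices and, as
in \cite{LO1}, the existence of the five families of examples.

\section{Preliminaries}

\subsection{Mutations and the cyclic shift}\label{sec:mutations}

Regard an Euler matrix $A$ as the Gram matrix of a bilinear form $\chi$ in a
basis $(u_1,u_2,u_3,u_4)$ of $\ZZ^4$. Put $h=\chi(u_i,u_{i+1})$. The
generator $\sigma_i$ of $B_4$ and its inverse replace the pair
$(u_i,u_{i+1})$ by
\begin{equation}\label{eq:mutation}
 (hu_i-u_{i+1},\,u_i)\qquad\text{and}\qquad(u_{i+1},\,hu_{i+1}-u_i),
\end{equation}
respectively. The new Gram matrix is again an Euler matrix. This is the
action of $B_4$ by \emph{mutations}.

Let $\tau\in B_4$ be $\sigma_1$ followed by $\sigma_2$ and then by
$\sigma_3$. The $\sigma_i$ are conjugate to one another by powers of $\tau$,
so $\sigma_1$ and $\tau$ generate $B_4$.

\begin{lemma}\label{lem:shift}
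The braid $\tau$ permutes the rows and columns of $B$ cyclically. Thus, it
sends $A(a,b,c,d,e,f)$ to $A(b,c,d,a,f,e)$.
\end{lemma}

\begin{proof}
The new basis is $(au_1-u_2,\,eu_1-u_3,\,du_1-u_4,\,u_1)$. It is the image
of $(u_2,u_3,u_4,u_1)$ under the map $u\mapsto(u_1^tBu)u_1-u$. This map is
minus a reflection, so it preserves the form $B$.
\end{proof}

We call $\tau$ the \emph{cyclic shift}. Since $B$ determines $A$, the whole
dihedral group of the cycle $(1,2,3,4)$ acts on Euler matrices by permuting
the rows and columns of $B$. We refer to these eight operations as
\emph{symmetries}. The four reflections among them are not assumed to be
mutations.

\subsection{Helices}\label{sec:helices}

This subsection is not needed for the count of orbits. Let $\mathcal D$ be
the perfect derived category of a smooth proper DG algebra, with a full
exceptional collection $\mathcal E=(E_1,\dots,E_4)$. The classes $[E_i]$
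form a basis of $K_0(\mathcal D)$, and mutations of $\mathcal E$ change this
basis by \eqref{eq:mutation}. The \emph{helix} of $\mathcal E$ is the
sequence $(E_i)_{i\in\ZZ}$ with $E_{i+4}=TE_i$, where $T=S^{-1}[3]$. It is
\emph{geometric} if $\Hom(E_i,E_j[k])=0$ whenever $i\le j$ and $k\ne0$. By
Serre duality, $T$ acts on $K_0(\mathcal D)$ by the matrix
$-A^{-t}A=C^{-1}$. We use three standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The right dual collection $(F_4,F_3,F_2,F_1)$ is obtained from
$\mathcal E$ by mutations and satisfies $\chi(F_i,E_j)=(-1)^i\delta_{ij}$.
Here $F_i$ is the right mutation of $E_i$ through $E_{i+1},\dots,E_4$.
\item If the helix of $\mathcal E$ is geometric, then so is the helix of
every mutation of $\mathcal E$ \cite[Theorem~2.3]{BP}.
\item A full exceptional collection of four coherent sheaves on a smooth
projective threefold has a geometric helix \cite[Proposition~3.3]{BP}.
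\end{enumerate}

\section{The radical vector and positivity}\label{sec:positivity}

In this section we express an Euler matrix through the kernel of $B$, show
that mutations preserve positivity, and prove Theorem~\ref{thm:I}. The
numbers $M,N$ below, the identity \eqref{eq:degree}, and the use of the dual
collection in Subsection~\ref{sec:thmI} are taken from \cite{LO1}.

\subsection{Basic identities}

Put $\Phi=ac+bd-ef$. This is the Pfaffian of $A-A^t$.

\begin{lemma}\label{lem:MU}
The matrix $C$ is maximally unipotent if and only if $\rk B=3$ and
$\Phi=\pm4$.
\end{lemma}

\begin{proof}
Since $I-C=A^{-1}B$, we may assume that $\rk B=3$. The polynomial
$\det(\lambda I-C)=\det(\lambda A+A^t)$ is monic and palindromic, and it
vanishes at $1$. Hence, it equals $(\lambda-1)^2(\lambda^2+k\lambda+1)$ for
some $k$. Its value at $-1$ is $4(2-k)=\Phi^2$, so $k=-2$ exactly when
$\Phi^2=16$.
\end{proof}

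Suppose that $\Phi=4\varepsilon$ with $\varepsilon=\pm1$, and that $Bp=0$
for a primitive vector $p=(-x,y,-z,w)^t\in\ZZ^4$. No signs are imposed on
$x,y,z,w$ for now. As $B$ is symmetric, $\adj(B)=Dpp^t$ for some $D\in\QQ$,
and $D\ne0$ exactly when $\rk B=3$. Put
\[
 (r_1,r_2,r_3,r_4)=(x,y,z,w),\qquad M=axy-x^2-y^2,\qquad N=byz-y^2-z^2.
\]

\begin{lemma}\label{lem:identities}
Under these assumptions,
\begin{equation}\label{eq:entries}
\begin{aligned}
 axy&=M+x^2+y^2,&\qquad czw&=M+z^2+w^2,\\
 byz&=N+y^2+z^2,& dwx&=N+w^2+x^2,\\
 exz&=M+N+y^2+w^2,& fyw&=M+N+x^2+z^2.
\end{aligned}
\end{equation}
Moreover,
\begin{align}
 MN&=(xz-\varepsilon yw)^2,\label{eq:product}\\
 DM&=2(a-\varepsilon c)^2.\label{eq:degree}
\end{align}
\end{lemma}

\begin{proof}
Put $M'=czw-z^2-w^2$ and $N'=dwx-w^2-x^2$. The four equations
$p_i(Bp)_i=0$ read
\[
 M+N'=M'+N=exz-y^2-w^2,\qquad M+N=M'+N'=fyw-x^2-z^2.
\]
They give $M'=M$, $N'=N$, and \eqref{eq:entries}. Substituting
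\eqref{eq:entries}, we get
\[
 xyzw\,\Phi=(axy)(czw)+(byz)(dwx)-(exz)(fyw)=2(x^2z^2+y^2w^2-MN),
\]
which is \eqref{eq:product}.

Multiply the upper left $2\times2$ block of $B$ by $t$, and let $F(t)$ be
the determinant of the resulting matrix. Then $F(t)=F_2t^2+F_1t+F_0$, where
$F_2=(4-a^2)(4-c^2)$ and $F_0=(ef-bd)^2=(ac-4\varepsilon)^2$. Since
$F(1)=0$, we have $F'(1)=F_2-F_0=-4(a-\varepsilon c)^2$. On the other hand,
differentiating the determinant and using $\adj(B)=Dpp^t$ gives
$F'(1)=D(2x^2+2y^2-2axy)=-2DM$. This proves \eqref{eq:degree}.
\end{proof}

The symmetries fix $\Phi$ and $D$ and, for a suitable sign of $p$, permute
$x,y,z,w$ as the vertices of a square. By \eqref{eq:entries}, the numbers
$M$ and $N$ are attached to the two pairs of opposite sides of this square.
In particular, the cyclic shift sends $(x,y,z,w;M,N)$ to $(y,z,w,x;N,M)$.
Rewriting $p$ in the bases \eqref{eq:mutation}, we find that $\sigma_1$ and
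$\sigma_1^{-1}$ fix $z,w$ and replace $(x,y)$ by $(y,x')$ and $(y',x)$,
respectively, where
\begin{equation}\label{eq:vieta}
 x'=ay-x,\quad y'=ax-y,\qquad xx'=M+y^2,\quad yy'=M+x^2.
\end{equation}

\subsection{A criterion for positivity}

\begin{proposition}\label{prop:criterion}
An Euler matrix $A$ is positive if and only if
\begin{equation}\tag{$*$}
 \text{$C$ is maximally unipotent, $D>0$, and $x,y,z,w\ge0$ for one of $\pm p$.}
\end{equation}
In this case $x,y,z,w,M,N>0$. Mutations and symmetries preserve positivity
and the Euler degree.
\end{proposition}

\begin{proof}
The minor of $B$ complementary to the entry $(i,j)$ equals $Dr_ir_j$. Hence,
positivity implies $(*)$.

Assume $(*)$. This condition is invariant under symmetries by
Lemma~\ref{lem:MU}. Equation \eqref{eq:degree} gives $M\ge0$. If $x=0$, then
$M=-y^2$, so $y=0$. Continuing around the cycle, we would get $p=0$. By
symmetry, $x,y,z,w>0$, so all $3\times3$ minors are positive.

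Suppose that $M=0$. Then $x/y$ is a positive rational root of $t^2-at+1$, so
$x=y$ and $a=2$. Likewise, $z=w$ and $c=2$. Now \eqref{eq:entries} gives
$b=d=e=f$, and $B$ has rank at most two, a contradiction. Thus, $M>0$, and
$N>0$ by symmetry. By \eqref{eq:entries}, the integers $a,b,c,d$ exceed $2$.

A change of basis $G\in\operatorname{GL}_4(\ZZ)$ conjugates $C$, replaces
$p$ by $G^{-1}p$, and replaces $\adj(B)$ by $G^{-1}\adj(B)G^{-t}$. It
therefore preserves $D$. By \eqref{eq:vieta}, we have $x',y'>0$. Hence,
$\sigma_1^{\pm1}$ and $\tau^{\pm1}$ preserve $(*)$, and so does all of
$B_4$. Finally, $e$ is the parameter $b$ of the matrix $\sigma_1A$, so
$e>2$. By symmetry, $f>2$.
\end{proof}

For a positive matrix we always take $x,y,z,w>0$. By \eqref{eq:entries},
the numbers $(x,y,z,w;M,N)$ then determine $A$.

\subsection{Geometric helices}\label{sec:thmI}

Let $C$ be maximally unipotent, and put $T=C^{-1}$ and $U=T-I=-A^{-t}B$.
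Since $U^4=0$, we have $\adj(tI-U)=t^3I+t^2U+tU^2+U^3$. At $t=0$ this gives
$U^3=\adj(B)A^t=Dpp^tA^t$, that is,
\begin{equation}\label{eq:cubic}
 \chi(u,U^3v)=D\,\chi(u,p)\,\chi(v,p)\qquad\text{for all }u,v\in\ZZ^4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $A$ be the Euler matrix of four consecutive terms of the helix, and let
$(F_4,\dots,F_1)$ be their right dual collection. The matrix $C$ is
maximally unipotent by the definition of a minifold, so $D\ne0$. By (H1),
$\chi(F_i,p)=r_i$. By (H2) and \eqref{eq:cubic}, for $k\ge1$ we have
\[
 0\le\dim\Hom(F_i,T^kF_j)=\chi\bigl(F_i,(I+U)^kF_j\bigr)
 =\binom k3Dr_ir_j+O(k^2).
\]
Hence, $Dr_ir_j\ge0$ for all $i,j$. This gives $(*)$, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Reduced matrices and their classification}\label{sec:classification}

In this section we choose a minimal matrix in each orbit and determine it
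explicitly.

\subsection{Reduced matrices}

\begin{definition}
A positive Euler matrix is \emph{reduced} if
\begin{equation}\label{eq:reduced}
 |x^2-y^2|,\ |z^2-w^2|\le M
 \qquad\text{and}\qquad
 |y^2-z^2|,\ |w^2-x^2|\le N.
\end{equation}
\end{definition}

This condition is invariant under symmetries. Every orbit of positive
matrices contains a reduced one. Indeed, choose $A$ in the orbit with
$x+y+z+w$ least. Then $x'\ge x$ and $y'\ge y$ in \eqref{eq:vieta}, which
means that $|x^2-y^2|\le M$. The cyclic shifts of $A$ give the other three
inequalities.

\begin{lemma}\label{lem:reduced}
A reduced matrix satisfies $\Phi=-4$ and
\begin{equation}\label{eq:gap}
 z-\frac w2<\sqrt M,\qquad y-\frac x2<\sqrt M.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Phi=4$. Applying, if necessary, a cyclic shift, the
reflection $y\leftrightarrow w$, and the reflection $x\leftrightarrow z$, we
arrange in turn that $xz\ge yw$, $y\ge w$, and $M\le N$. Then
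$xz=yw+\sqrt{MN}$ by \eqref{eq:product}, and \eqref{eq:reduced} gives
\begin{align*}
 x^2z^2\le x^2w^2+x^2M&\le(y^2+M)w^2+(w^2+N)M\\
 &=y^2w^2+2Mw^2+MN\le\bigl(yw+\sqrt{MN}\bigr)^2=x^2z^2.
\end{align*}
Equality holds throughout, so $M=N$, $y=w$, and $x^2=z^2=M+w^2$. Now
\eqref{eq:entries} gives $e=2$, a contradiction.

By symmetry, it remains to prove the first inequality in \eqref{eq:gap}. It
is trivial if $z\le w/2$. If $|z-w|\le w/2$, we use $M\ge3zw-z^2-w^2$ to get
\[
 M-(z-w/2)^2\ge\tfrac34w^2-2(z-w)^2>0.
\]
If $z\ge3w/2$, we use $M\ge z^2-w^2$ to get
$M-(z-w/2)^2\ge zw-\tfrac54w^2>0$.
\end{proof}

\subsection{Slopes}

Let $A$ be reduced, and put $s=\gcd(M,N)$. Since $MN=(xz+yw)^2$, there are
coprime positive integers $m,n$ with
\begin{equation}\label{eq:smn}
 M=sm^2,\qquad N=sn^2,\qquad xz+yw=smn.
\end{equation}
Extend $(r_1,r_2,r_3,r_4)=(x,y,z,w)$ to a sequence $(r_i)_{i\in\ZZ}$ of
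period four. Write $[u,v]$ for the determinant of two vectors in $\QQ^2$. We
define the \emph{slopes} $\mu_i\in\QQ$ and the vectors $v_i=(r_i,r_i\mu_i)$
by the conditions
\[
 [v_i,v_{i+1}]=r_ir_{i+1}(\mu_{i+1}-\mu_i)=
 \begin{cases}m,&i\text{ odd},\\ n,&i\text{ even}.\end{cases}
\]
The vectors $v_i$ imitate the pairs (rank, degree) of the bundles in a
helix. The slopes increase strictly and are determined up to a common
additive constant. The difference $\iota=\mu_{i+4}-\mu_i>0$ does not depend
on $i$. A cyclic shift of $A$ renumbers the slopes, and a reflection
reverses their order and changes their signs.

Adding two consecutive differences of slopes, we obtain
\[
 \alpha:=[v_0,v_2]=\frac{ny+mw}x,\quad
 \beta:=[v_1,v_3]=\frac{nx+mz}y,\quad
 \gamma:=[v_2,v_4]=\frac{my+nw}z.
\]
By \eqref{eq:smn},
\begin{align*}
 xy(\alpha+\beta)&=n(x^2+y^2)+m(xz+yw)=n(M+x^2+y^2),\\
 yz(\beta+\gamma)&=m(y^2+z^2)+n(xz+yw)=m(N+y^2+z^2),\\
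 xz(\alpha\gamma+m^2+n^2)&=mn(y^2+w^2)+(m^2+n^2)(xz+yw)\\
 &=mn(M+N+y^2+w^2).
\end{align*}
Comparison with \eqref{eq:entries} gives
\begin{equation}\label{eq:abg}
 \alpha+\beta=na,\qquad\beta+\gamma=mb,\qquad\alpha\gamma=mne-m^2-n^2.
\end{equation}

\begin{lemma}\label{lem:lattice}
The additive constant can be chosen so that any three consecutive vectors
$v_i$ generate $\ZZ^2$. Then $r_i$ is the denominator of $\mu_i$ in lowest
terms, and $\iota$ is an integer.
\end{lemma}

\begin{proof}
By \eqref{eq:abg}, the rational numbers $\alpha$ and $-\gamma$ have integral
sum and product. Hence, $\alpha$, $\gamma$ and $\beta$ are integers. The
Pl\"ucker relation $\beta\gamma=m^2+n[v_1,v_4]$ and \eqref{eq:abg} give
$[v_1,v_4]=a\gamma-me+n\in\ZZ$. Applying cyclic shifts, we see that
$[v_i,v_j]\in\ZZ$ whenever $|i-j|\le3$.

The covolume of a lattice in $\QQ^2$ is the greatest common divisor of the
determinants of pairs of its generators. Since $\gcd(m,n)=1$, any three or
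four consecutive vectors $v_i$ generate a lattice of covolume one. Nested
lattices of equal covolume coincide, so all these lattices are equal to one
lattice $L$. The first coordinate maps $L$ onto $\ZZ$, because $p$ is
primitive. Thus, $L$ has a basis $(1,\mu),(0,1)$, and subtracting $\mu$ from
all slopes makes $L=\ZZ^2$.

Each $v_i$ is primitive, since its determinants with its two neighbours are
coprime. Finally, $v_{i+4}-v_i=(0,\iota r_i)$ is integral for every $i$, so
$\iota\in\ZZ$.
\end{proof}

We fix such a choice of slopes. The next lemma is the main step. It is
modelled on Ford's method of isometric circles \cite{Fo}, but no group
appears in the proof. For the use of Fuchsian groups in the study of
exceptional collections on the commutative minifolds, see \cite{NV}.

\begin{lemma}\label{lem:key}
Let $A$ be reduced, with $M,N>1$. Then every integer is a slope. If
$s\ge4$, then every element of $\frac12\ZZ$ is a slope.
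\end{lemma}

\begin{proof}
Let $\mu$ be a rational number with denominator $r\le2$, where $r^2\le s$,
and suppose that $\mu$ is not a slope. After a cyclic shift, we may assume
that $\mu_0<\mu<\mu_1$. Put $v=(r,r\mu)\in\ZZ^2$. Then $g=[v,v_1]$ and
$h=[v_0,v]$ are positive integers, and $nv=gv_0+hv_1$.

Consider the linear form $\ell(u)=\bigl(z[u,v_1]-y[v_0,u]\bigr)/n$. Using
$mz=\beta y-nx$ and \eqref{eq:abg}, we find
\[
 \ell(v_0)=z,\qquad\ell(v_1)=-y,\qquad
 \ell(v_2)=-\frac{mz+\alpha y}n=x-ay.
\]
By Lemma~\ref{lem:lattice}, $t=\ell(v)$ is therefore an integer. We have
$nr=gw+hx$ and $nt=gz-hy$. Solving for $g$ and $h$ with the help of
$xz+yw=smn$ gives
\begin{equation}\label{eq:key}
 rz-tw=hsm,\qquad ry+tx=gsm.
\end{equation}
Both right-hand sides are at least $sm$, and $sm\ge r\sqrt M$. If $t\ge1$,
the first equation gives $z-w/2\ge\sqrt M$. If $t\le-1$, the second gives
$y-x/2\ge\sqrt M$. Both contradict \eqref{eq:gap}, so $t=0$.

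Now \eqref{eq:key} shows that $sm$ divides $ry$ and $rz$. It also divides
$M$, and hence it divides
\[
 rx^2=ry(ax-y)-rM\qquad\text{and}\qquad rw^2=rz(cw-z)-rM.
\]
As $\gcd(x^2,y,z,w^2)=1$, it follows that $sm$ divides $r$. Since
$r^2\le s$, we get $s=m=1$, contrary to $M>1$.
\end{proof}

\subsection{The five orbits}

\begin{theorem}\label{thm:five}
Every reduced matrix is, up to cyclic shifts, one of the five matrices
below. These matrices are positive and have the indicated Euler degrees.
\[
\begin{array}{c|c|c|c|c}
D&(x,y,z,w)&(M,N)&(\mu_0,\dots,\mu_4)&(a,b,c,d,e,f)\\ \hline
22&(3,2,3,1)&(11,11)&(0,1/3,1/2,2/3,1)&(4,4,7,7,3,20)\\
40&(2,1,2,1)&(5,5)&(0,1/2,1,3/2,2)&(5,5,5,5,3,18)\\
54&(2,1,1,1)&(3,3)&(0,1/2,1,2,3)&(4,5,5,4,4,11)\\
64&(1,1,1,1)&(2,2)&(0,1,2,3,4)&(4,4,4,4,6,6)\\
72&(1,1,1,1)&(1,4)&(0,2,3,5,6)&(3,6,3,6,7,7)
\end{array}
\]
Consequently, positive Euler matrices form exactly five $B_4$-orbits, and
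these have distinct Euler degrees.
\end{theorem}

\begin{proof}
In each row, $Bp=0$ and $\Phi=-4$. Equation \eqref{eq:degree} gives
$D=2(a+c)^2/M$, which is the listed value. In particular, $\rk B=3$, so the
matrix is positive by Lemma~\ref{lem:MU} and
Proposition~\ref{prop:criterion}. The last assertion follows from the
others, since $D$ is invariant and every orbit contains a reduced matrix.

Each of the five matrices is fixed by a reflection: by $x\leftrightarrow z$
for $D=22$, by $y\leftrightarrow w$ for $D=40,54,64$, and by the reversal of
$(x,y,z,w)$ for $D=72$. It is therefore enough to determine $(x,y,z,w;M,N)$
for a reduced matrix up to all symmetries.

\smallskip
\emph{Case 1: $M=1$ or $N=1$.} We may assume that $M=1$. Distinct positive
squares differ by at least $3$, so \eqref{eq:reduced} gives $x=y$ and $z=w$.
Then $(a-2)x^2=(c-2)z^2=1$ by \eqref{eq:entries}. Hence, $x=y=z=w=1$ and
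$N=(xz+yw)^2=4$. This is the row $D=72$.

\smallskip
From now on $M,N>1$, so Lemma~\ref{lem:key} applies.

\smallskip
\emph{Case 2: $s\le3$ or $\iota\ge2$.} We claim that all slopes lie in
$\frac12\ZZ$. Suppose first that $s\le3$. Any given integer is a slope, say
$\mu_0$. Then $w=1$, and \eqref{eq:reduced} gives $x^2\le1+sn^2\le4n^2$ and
$z^2\le1+sm^2\le4m^2$. So the distances $n/x$ and $m/z$ from $\mu_0$ to the
adjacent slopes are at least $1/2$, and the claim follows. Suppose next that
$s\ge4$ and $\iota\ge2$. The interval $[0,\iota)$ contains exactly four
slopes. It also contains $2\iota\ge4$ elements of $\frac12\ZZ$, all of which
are slopes. The claim follows again.

Since all integers are slopes, two adjacent slopes have the form $\{k,k+1\}$
or $\{k,k\pm\frac12\}$ with $k\in\ZZ$. Hence, $m=n=1$ and $M=N=xz+yw$.
Moreover, all $r_i$ equal $1$ or $2$, and no two adjacent ones equal $2$.
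This leaves the rows $D=40,54,64$.

\smallskip
\emph{Case 3: $s\ge4$ and $\iota=1$.} We may assume that $v_0=(1,0)$ and
$v_4=(1,1)$, so $w=1$. One of $\mu_1,\mu_2,\mu_3$ equals $1/2$, and the other
two have denominators at least $3$. The reflection $x\leftrightarrow z$
replaces $\mu_i$ by $1-\mu_{4-i}$, so we may assume that $\mu_1=1/2$ or
$\mu_2=1/2$.

Suppose that $\mu_1=1/2$. Then $x=2$ and $n=1$. We have $y,z\ge3$, and
$y\ne z$ because $[v_2,v_3]=1$. By \eqref{eq:reduced} and \eqref{eq:smn},
\[
 m\,|y-z|\,(y+z)\le mN=2z+y<2(y+z),
\]
so $m=|y-z|=1$. As $[v_1,v_2]=1$, the number $y$ is odd, and hence $z\ge4$.
But then $M=2z+y\le3z+1<z^2-1$, contrary to \eqref{eq:reduced}.

Thus, $v_1=(x,n)$, $v_2=(2,1)$, and $v_3=(z,z-m)$. The equalities
$[v_1,v_2]=m$ and $[v_2,v_3]=n$ give $x=m+2n$ and $z=2m+n$. Since
$nM=m(xz+2)$, the inequality $M\ge z^2-1$ becomes
\[
 0\le n(M-z^2+1)=z(mx+1-nz)=z(m^2-n^2+1).
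\]
Hence, $n\le m$, and by symmetry $m\le n$. So $m=n=1$, $x=z=3$, and
$M=N=11$. This is the row $D=22$.
\end{proof}

\begin{remark}
The base changes \eqref{eq:mutation} have determinant one, so they preserve
the Pfaffian. Thus, $\Phi=-4$ for every positive matrix. Also, the principal
$3\times3$ minors $Dr_i^2$ of $B$ are at least $22$. The formal definition
of positivity in \cite{LO1} includes the condition that they exceed $8$; as
is noted there, this condition is redundant.
\end{remark}

\section{Minifolds realizing the five orbits}

In this section we match the known examples with the orbits and finish the
proof of Theorem~\ref{thm:II}. By Theorems~\ref{thm:I} and~\ref{thm:five},
the orbit realized by a minifold is determined by its Euler degree.

\subsection{Commutative minifolds}

Let $X$ be one of $X_{22}$, $V_5$, $Q^3$, $\mathbb P^3$, so that $(-K_X)^3$
equals $22$, $40$, $54$, $64$, respectively. Then $X$ has a full exceptional
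collection of four vector bundles, see \cite{Ku1,Ku2}, \cite{Or}, \cite{Ka},
and \cite{Be}, respectively. Its helix is geometric by (H3).

\begin{proposition}\label{prop:commutative}
The threefold $X$ is a three-dimensional non-commutative minifold. The Euler
matrix of any full exceptional collection on $X$ has $D=(-K_X)^3$.
\end{proposition}

\begin{proof}
The functor $T$ is the twist by $\omega_X^{-1}$. By Riemann--Roch, for
$u,v\in K_0(X)$ the function $\chi(u,T^kv)$ is a polynomial in $k$ of degree
at most three, with cubic coefficient $\frac16(-K_X)^3\rk(u)\rk(v)$. Put
$U=T-I$. Taking finite differences, we get
\[
 \chi(u,U^4v)=0,\qquad\chi(u,U^3v)=(-K_X)^3\rk(u)\rk(v).
\]
As $\chi$ is unimodular, $U^4=0\ne U^3$, so $T$ is maximally unipotent.
Compare the second equality with \eqref{eq:cubic}. The linear forms $\rk$
and $\chi(-,p)$ are proportional, and both map $K_0(X)$ onto $\ZZ$. Hence,
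they agree up to sign, and $D=(-K_X)^3$.
\end{proof}

This realizes the first four orbits. Together with the list of commutative
minifolds \cite[Theorem~1.1(2)]{GKMS}, it also shows that no full
exceptional collection on a smooth projective threefold has its Euler matrix
in the fifth orbit.

\subsection{The fifth minifold}

The family $\mathsf M_{72}$ was announced by Orlov, and its construction is
carried out in \cite{LO2}. We use the following part of the last theorem
stated in the introduction of \cite{LO2}: each member of this family is a
three-dimensional non-commutative minifold, and it has a full exceptional
collection with a geometric helix and with Euler matrix $A(3,6,3,18,11,11)$.

For this matrix, $\Phi=-4$, $(x,y,z,w)=(1,2,2,1)$, and $M=1$. Equation
\eqref{eq:degree} gives $D=2(3+3)^2=72$, so $\mathsf M_{72}$ realizes the
fifth orbit. With Proposition~\ref{prop:criterion}, Theorem~\ref{thm:five},
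and Proposition~\ref{prop:commutative}, this proves Theorem~\ref{thm:II}.
\qed

\end{document}
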